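\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\square$\doendproof}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Short Proofs for Strict Confluent Drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A strict confluent drawing shows each edge of a graph as the only smooth route
between its endpoints in a crossing-free network of tracks. Eppstein, Holten,
L\"offler, N\"ollenburg, Speckmann, and Verbeek proved that testing for such a
drawing is NP-complete, and that quadratic time suffices if the vertices must
lie in a prescribed order on the boundary of a disk containing the drawing.
We give short proofs of both results. The first uses only which pairs of routes
meet. The second simplifies the graph greedily by three rules, and improves the
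running time to linear.
\end{abstract}

\section{Introduction}

In a confluent drawing, edges merge and separate like railway tracks, and two
vertices are adjacent when a train can run from one to the other without
reversing. Dickerson et al.~\cite{DEGM} introduced these drawings as a way to
display non-planar graphs without crossings. Later work studied their
complexity and their tree-like special cases~\cite{EGM,HPSS}. Eppstein et
al.~\cite{EHLNSV} introduced the strict variant, in which routes are unique.
The resulting graphs have since been related to string graphs~\cite{FGKN} and
to width parameters~\cite{Epp}.

Formally, a \emph{confluent drawing} consists of finitely many points, called
\emph{vertices} and \emph{junctions}, joined by finitely many smooth
\emph{arcs} that meet only at their ends. The arcs at a junction have a common
tangent, and so fall into two \emph{sides}. A \emph{smooth path} follows the
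arcs, leaves each junction on the side opposite to the one it entered, and
passes through no vertex. It is not required to be simple. The drawing
represents the graph whose edges are the pairs of vertices joined by smooth
paths. It is \emph{strict} if each edge has just one such path, no smooth path
leads from a vertex back to itself, and each arc lies on the path of an edge.
It is \emph{outerplanar} if it lies in a disk with the vertices on the boundary.

\paragraph{Contribution}
We reprove both halves of the main result of~\cite{EHLNSV}.
\begin{itemize}
\item Recognizing the graphs with strict confluent drawings is NP-complete.
The original proof redraws parts of a given drawing, fixes the embedding of a
subgraph, and then examines how the gadgets can be drawn in its faces. We read
a satisfying assignment directly from the pairs of paths that meet, so none of
these steps is needed.
\item Given $n$ vertices in cyclic order and $m$ edges, an outerplanar strict
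confluent drawing with that order can be found, or ruled out, in $O(n+m)$ time.
The $O(n^2)$ algorithm of~\cite{EHLNSV} reconstructs a canonical diagram, whose
existence and uniqueness take nine lemmas in the arXiv version. We need no
canonical form: we show that three reduction rules are safe and that one of
them always applies.
\end{itemize}
We do not revisit the circle-packing layout of~\cite{EHLNSV}, which converts a
combinatorial description of a drawing into circular arcs.

Several ingredients come from earlier work. Building variables from
edge-sharing copies of $K_4$ and clauses from a subdivided $K_5$ is the idea
of~\cite{EHLNSV}. Our Lemma~\ref{lem:path} is related to their funnel
intervals, and Lemma~\ref{lem:ready} extends their argument that some two
consecutive vertices are adjacent. Lemma~\ref{lem:tree} describes the junction
trees of~\cite{FGKN}. That edges merge only through $4$-cycles was observed
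in~\cite{DEGM}, where bicliques are also replaced by new vertices, as a
heuristic. Elimination rules are known for tree-like drawings~\cite{EGM,HPSS},
and removing edges along the boundary is familiar from circular planar
networks~\cite{CIM}. Beyond elementary facts about planarity, our proofs rely
on three outside results, each stated where it is used: the Hanani--Tutte
theorem, the hardness of planar 3-SAT, and, for the running time only, a data
structure for ordered lists.

\section{Preliminaries}

We write $N(u)$ for the set of neighbors of $u$, and $N[u]=N(u)\cup\{u\}$.
Fix a strict confluent drawing of a graph $G$. If two directed smooth paths
pass through a point in the same direction, we can \emph{splice} them by
following one up to that point and the other from there on.

\begin{lemma}\label{lem:tree}
No two distinct smooth paths from a vertex $u$ end at the same point. Hence
these paths are simple and form a tree $T_u$, rooted at $u$, with leaves $N(u)$.
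\end{lemma}

\begin{proof}
By strictness the common end is not a vertex. If the two paths arrive in
opposite directions, they combine into a smooth path from $u$ to $u$. If they
arrive in the same direction, splice both onto the path of an edge through that
point. This gives two smooth paths from $u$ to the same vertex. Either outcome
violates strictness.
\end{proof}

Two edges \emph{touch} if they have no common endpoint and their paths meet.

\begin{lemma}\label{lem:touch}
Touching has the following properties.
\begin{enumerate}
\item[(a)] If $ab$ touches $cd$, then $ad,bc$ are touching edges or $ac,bd$ are
touching edges. In particular, an edge on no $4$-cycle touches nothing.
\item[(b)] If some edge touches both $e$ and $f$, then an endpoint of $e$ is
adjacent to an endpoint of $f$.
\item[(c)] Every non-planar subgraph of $G$ contains two touching edges.
\end{enumerate}
\end{lemma}

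\begin{proof}
(a) Direct the two paths so that they agree at a common point, and splice them
there in both ways. Both results pass through that point, and by strictness
they are the paths of the edges that they represent.

(b) Direct the path $P$ of the first edge, and say it meets the path of $e$ no
later than that of $f$. Direct these two paths to agree with $P$ at the meeting
points. Splice from the path of $e$ onto $P$, and from $P$ onto the path of $f$.

(c) The Hanani--Tutte theorem~\cite{Han,Tut} says that a graph is planar if it
has a drawing in which any two edges without a common endpoint cross an even
number of times. If no two edges of a subgraph touch, then slightly perturbing
their paths gives an ordinary drawing in which such pairs do not cross at all.
\end{proof}

\section{Computational Complexity}

We reduce from planar 3-SAT: satisfiability is NP-complete for formulas with at
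most three literals per clause and a planar variable--clause incidence
graph~\cite{Lic}. We may assume that no variable occurs twice in one clause.
From such a formula we first build a plane graph $F$, and then the graph $G$ to
be drawn.

A variable with $d\ge1$ occurrences gets a \emph{wheel}
(Fig.~\ref{fig:gadgets}a). Put $k=2d+2$, and take a \emph{rim} cycle
$p_1q_1p_2q_2\dots p_kq_k$, a center $o$, and \emph{spokes} $op_i$, with
indices modulo $k$. The faces $Q_i=op_iq_ip_{i+1}$ are the \emph{cells}. For
each odd $i$, add an edge $q_{i-1}q_i$ outside the rim, around $p_i$. Give the
occurrences distinct even indices, following their order around the variable in
a plane drawing of the incidence graph. The \emph{port} of the occurrence with
index $i$ is the edge $p_iq_i$ if it is positive, and $q_{i-1}p_i$ if it is
negated. The ports are disjoint edges on the outer face of the wheel.

A clause gets a triangle. Pull each port along its edge of the incidence graph,
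and identify it with its own side of the clause triangle. The result is $F$.

A \emph{link} is a path of length four with new interior vertices. To form $G$,
replace every edge of $F$ by a link, and then add
\begin{itemize}
\item for each cell, the edges of a $K_4$ on its four corners, and
\item for each clause triangle $abc$, two new vertices $u,v$, the edges
$ua,ub,uv,vb,vc$, and links from $u$ to $c$ and from $v$ to $a$.
\end{itemize}
From now on, spokes and ports mean the corresponding edges of the $K_4$'s.
Edges of links lie on no $4$-cycle, so they touch nothing. Wheels overlap only
in triangle corners, and since no cell meets two ports of its wheel, the only
edges between triangle corners are the ports. Thus two vertices of a wheel are
adjacent only if they share a cell of that wheel.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.4mm}]
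\begin{scope}
\draw (-1,-1) rectangle (1,1);
\draw (-1,0)--(1,0) (0,-1)--(0,1);
\draw (-1,1) to[bend left=65] (1,1);
\draw (-1,-1) to[bend right=65] (1,-1);
\node[vx] at (0,0) {$o$};
\node[vx] at (0,1) {$p_1$};  \node[vx] at (-1,1) {$q_1$};
\node[vx] at (-1,0) {$p_2$}; \node[vx] at (-1,-1) {$q_2$};
\node[vx] at (0,-1) {$p_3$}; \node[vx] at (1,-1) {$q_3$};
\node[vx] at (1,0) {$p_4$};  \node[vx] at (1,1) {$q_4$};
\node at (-1.25,.5) {$-$}; \node at (-1.25,-.5) {$+$};
\node at (1.25,.5) {$+$};  \node at (1.25,-.5) {$-$};
\node at (0,-1.95) {(a)};
\end{scope}
\begin{scope}[xshift=3.5cm]
\draw (-1,-.8)--(-1,.8) (1,-.8)--(1,.8);
\draw (-1,-.8) to[out=50,in=180] (0,0) to[out=0,in=130] (1,-.8);
\draw (-1,.8) to[out=-50,in=180] (0,0) to[out=0,in=-130] (1,.8);
\foreach \x in {-1,1} \foreach \y in {-.8,.8} \node[vx] at (\x,\y) {};
\node at (0,-1.95) {(b)};
\end{scope}
\begin{scope}[xshift=7.6cm,yshift=-1.3cm]
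\draw[dashed] (-2,0)--(2,0)--(0,2.9)--cycle;
\draw (-2,0) to[out=12,in=180] (0,.55) to[out=0,in=168] (2,0);
\draw (-.65,1.2) to[out=-75,in=180] (0,.55) to[out=0,in=-105] (.65,1.2);
\draw (-2,0)--(-.65,1.2)--(0,2.9)--(.65,1.2)--(2,0);
\node[vx] at (-2,0) {$r$}; \node[vx] at (2,0) {$s$};
\node[vx] at (0,2.9) {$t$};
\node[vx] at (-.65,1.2) {$v$}; \node[vx] at (.65,1.2) {$u$};
\node at (0,-.65) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A wheel with $k=4$ and its possible ports. (b) One junction
represents both diagonals and two opposite sides of a quadrilateral. (c) A
clause drawn using the port $rs$. The links of the triangle are dashed.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:reduction}
The formula is satisfiable if and only if $G$ has a strict confluent drawing.
\end{lemma}

\begin{proof}
Suppose that $G$ has such a drawing. Call $Q_i$ \emph{true} if $op_i$ touches
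$q_ip_{i+1}$, and \emph{false} if $op_{i+1}$ touches $p_iq_i$. The $K_4$ on
$Q_i$ and the links of its wheel form a non-planar graph: contracting the part
of the rim from $q_{i+1}$ to $q_{i-1}$ that avoids $Q_i$ gives a $K_5$ minor.
By Lemma~\ref{lem:touch}(c) two edges of this $K_4$ touch, and by
Lemma~\ref{lem:touch}(a) two opposite sides do. So every cell is true or false.
If $Q_i$ is false then $Q_{i+1}$ is not true, as Lemma~\ref{lem:touch}(b)
applied to $op_{i+1}$ would give an edge between $\{p_i,q_i\}$ and
$\{q_{i+1},p_{i+2}\}$, and there is none because $k\ge4$. Hence the cells of a
wheel are all true or all false. Give the variable this value. Then the port of
every false literal touches a spoke $op_j$ with $j$ odd.

In a clause, the five edges and five links on $a,b,c,u,v$ form a subdivided
$K_5$, so two of the five edges touch. They are $ur$ and $vs$, where $(r,s)$ is
one of $(a,b)$, $(a,c)$, $(b,c)$. In each case $us$ or $vr$ is not an edge, so
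by Lemma~\ref{lem:touch}(a), $rs$ is an edge and touches $uv$. This edge is a
port. If its literal were false, Lemma~\ref{lem:touch}(b) would make $u$ or $v$
adjacent to $o$ or to a $p_j$ with $j$ odd. This is impossible, as these are
not triangle corners. So every clause has a true literal.

Conversely, take a satisfying assignment, and draw the links that replace the
edges of $F$ along those edges. Inside a quadrilateral, one junction with an
arc to each corner represents the two diagonals and whichever pair of opposite
sides we choose (Fig.~\ref{fig:gadgets}b). In each cell $Q_i$ choose $op_i$ and
$q_ip_{i+1}$ if the variable is true, and the other pair if it is false. This
draws each spoke once, and draws no port of a true literal. In each clause pick
a true literal, and write its port as $rs$ with $(r,s)$ as above. Inside the
triangle, use a junction in the quadrilateral $rsuv$ for $rs,uv,ur,vs$, and
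draw the other edges and links at $u$ and $v$ as in Fig.~\ref{fig:gadgets}c.
All remaining edges are sides of cells, and we draw them next to their links.
No arc joins two junctions, so there are no further smooth paths, and every
edge is drawn exactly once.
\end{proof}

For membership in NP, take a strict drawing with $n$ vertices and suppress all
junctions with only two arcs. Every other junction has two arcs on one side, so
it is a branch point of $T_u$ for a vertex $u$ that reaches it from the other
side. Each of these $n$ trees has fewer than $n$ leaves. Hence there are fewer
than $n^2$ junctions and, as the trees cover the drawing, $O(n^3)$ arcs. The
certificate is the plane multigraph of arcs, with the arcs around each junction
divided into two consecutive groups. Any such structure can be drawn smoothly.
To verify it, search along smooth paths from each vertex $u$, reject if a
junction or vertex is reached twice, and compare the vertices reached with
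$N(u)$. Together with Lemma~\ref{lem:reduction}, this proves the first result.

\begin{theorem}
Recognizing the graphs that have a strict confluent drawing is NP-complete.
\end{theorem}

\section{Outerplanar Strict Confluent Drawings}

In this section graphs come with a cyclic order of their vertices. A graph is
\emph{drawable} if it has an outerplanar strict confluent drawing in that
order. We keep the arcs in the interior of the disk, apart from their ends. By
merging neighboring arcs two at a time, we also ensure that each junction has
at most three arcs and each vertex at most one. Then the paths of touching
edges share an arc. Deleting a vertex, along with the arcs that become unused,
preserves drawability, and so does inserting an isolated vertex.

Two edges \emph{cross} if their four endpoints alternate in the cyclic order.
Crossing edges touch in every drawing. An edge between consecutive vertices is
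a \emph{boundary edge}, and any other edge is a \emph{chord}. Whenever we
consider a boundary edge $vw$, either end of which may be named $v$, we open
the cycle between its ends to get a linear order $<$ with $v$ first and $w$ last.

\subsection{Reduction Rules}

Given a drawing, let $P$ be the path of a boundary edge $vw$, directed from $v$
to $w$. For an arc $e$ of $P$, let $A(e)$ and $B(e)$ be the sets of vertices
reached by smooth paths that leave $e$ backward and forward, respectively. They
are disjoint, $v\in A(e)$, $w\in B(e)$, and the edges whose paths use $e$ are
exactly the pairs in $A(e)\times B(e)$.

\begin{lemma}\label{lem:path}
All of $A(e)$ precedes all of $B(e)$. For $a\in A(e)$ and $b\in B(e)$, the set
$B(e)$ is a final segment of $N(a)$, and $A(e)$ is an initial segment of
$N(b)$. No arc enters the region $R$ between $P$ and the vertex-free piece of
the boundary from $w$ to $v$.
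\end{lemma}

\begin{proof}
If a tree is drawn in the disk with its leaves on the boundary, then the leaves
on one side of an arc are cyclically consecutive among all leaves, because
curves with alternating ends must meet. The paths of the edges that use $e$
form such a tree: its two halves lie in $T_w$ and $T_v$, and they meet only in
$e$ because these paths are simple. This gives the first claim. The trees $T_a$
and $T_b$, with their roots counted as leaves, then give the second.

The path of an edge that entered $R$ would have to leave $P$ and return to it.
This excursion continues $P$ smoothly in one of its two directions, so it would
close a cycle in $T_v$ or $T_w$.
\end{proof}

Each of our three rules acts on a boundary edge $vw$.
\begin{description}
\item[Merge.] If $N[v]=N[w]$, delete the vertex $w$.
\item[Erase.] If no edge at $v$ crosses an edge at $w$, delete the edge $vw$.
\item[Cut.] Suppose that $v<x<y<w$ with $x\in N(w)$ and $y\in N(v)$, that no
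vertex strictly between $x$ and $y$ is adjacent to $v$ or $w$, and that $vx$
and $wy$ are not both edges. Put
\[
A=\{a\in N(w):a\le x\},\qquad B=\{b\in N(v):b\ge y\}.
\]
Reject the graph unless $B$ is a final segment of $N(a)$ for every $a\in A$.
Otherwise delete the edges $A\times B$, insert two new vertices so that
$w,w',v',v$ are consecutive, and join $v'$ to all of $A$ and $w'$ to all of $B$.
\end{description}

\begin{lemma}\label{lem:safe}
A rule applied to a drawable graph does not reject, and yields a drawable graph.
Conversely, any drawing of the graph that a rule yields can be turned into a
drawing of the original graph by changing $O(1)$ arcs and junctions.
\end{lemma}

\begin{proof}
\emph{Merge} deletes a vertex, so it preserves drawability. To undo it, fork
the end of the arc at $v$, if there is one, so that it leads to both $v$ and
$w$. Then add an arc from $v$ to $w$ along the boundary.

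\emph{Erase} is undone by adding an arc along the boundary. For the forward
direction, note that every arc $e$ of $P$ has $A(e)=\{v\}$ or $B(e)=\{w\}$.
Indeed, further members $x\in A(e)$ and $y\in B(e)$ would satisfy $x<y$ by
Lemma~\ref{lem:path}, so $vy$ would cross $xw$. The first arc has $A(e)=\{v\}$,
the last has $B(e)=\{w\}$, and at a junction with at most three arcs at most
one of the two sets changes. So some arc satisfies both equations. It is used
only by $vw$, and we delete it, together with any arcs that become unused.

For \emph{Cut}, the paths from $v$ to $y$ and from $x$ to $w$ share an arc $e$,
since these edges cross. They traverse $e$ in the same direction, as otherwise
splicing would give both edges $vx$ and $wy$. Splicing therefore shows that $e$
lies on $P$, with $x\in A(e)$ and $y\in B(e)$. By Lemma~\ref{lem:path}, $A(e)$
is an initial segment of $N(w)$ that contains $x$ and precedes $y$, so
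$A(e)=A$. Likewise $B(e)=B$, and the same lemma shows that the rule does not
reject. Sever $e$ and lead its two loose ends through the empty region $R$ to
$v'$ and $w'$. By Lemma~\ref{lem:tree}, the smooth paths from these ends do not
return to $e$, and they reach each vertex of $A$ and of $B$, respectively, once.
This is a strict drawing of the new graph.

To undo \emph{Cut}, remove $v'$ and $w'$ and join their two arcs smoothly. No
smooth path had both ends in $\{v',w'\}$, so no smooth path passes the joint
twice. Thus exactly one path is added for each pair in $A\times B$, and these
pairs consist of distinct vertices that were not adjacent.
\end{proof}

It remains to find a rule to apply. Call a vertex an \emph{ear} if it forms a
triangle with its predecessor and successor in the cyclic order. A boundary
edge $vw$ is \emph{ready} if, for some naming of its ends,
\begin{enumerate}
\item[(i)] no edge at $v$ crosses an edge at $w$, or
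\item[(ii)] $v$ has a chord and, for the chord $vy$ with least $y$, some vertex
strictly between $v$ and $y$ is adjacent to $w$ but not to $v$, or
\item[(iii)] both $v$ and $w$ are ears.
\end{enumerate}

Every ready edge admits a rule. In case (i) it is \emph{Erase}. In case (ii),
let $x$ be the last neighbor of $w$ before $y$. The only possible neighbor of
$v$ before $y$ is the successor of $v$, so $x\notin N(v)$ and \emph{Cut}
applies. In case (iii), the increasing lists $x_1,x_2,\dots$ of
$N(w)\setminus\{v\}$ and $y_1,y_2,\dots$ of $N(v)\setminus\{w\}$ have the same
first entry and the same last entry. If they are equal, \emph{Merge} applies.
Otherwise let $i\ge2$ be the first index with $x_i\ne y_i$, put $y=y_i$, and
again let $x$ be the last neighbor of $w$ before $y$. Then $x\ge y_{i-1}$. If
$x_i<y_i$ then $x\notin N(v)$, and if $x_i>y_i$ then $y\notin N(w)$, so
\emph{Cut} applies.

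\begin{lemma}\label{lem:ready}
Every nonempty drawable graph without isolated vertices has a ready edge.
\end{lemma}

\begin{proof}
Suppose not. Every vertex has a chord, since by the failure of (i) both ends of
each boundary edge do. A chord $bs$ divides the other vertices into two
nonempty intervals, which we call its \emph{spans}.

\smallskip\noindent
\emph{Claim. If a vertex $c$ in a span $I$ of $bs$ has no chord to
$I\cup\{b,s\}$, then $I=\{c\}$ and $c$ is an ear.}

\smallskip\noindent
A chord at $c$ must cross $bs$, so by Lemma~\ref{lem:touch}(a), $c$ is adjacent
to $b$ or $s$, say to $b$. Then $cb$ is a boundary edge. With $v=c$ and $w=b$,
the neighbor $s$ of $w$ precedes the far end of every chord at $v$. As (ii)
fails, $s$ is adjacent to $c$. So $cs$ is a boundary edge too, and the claim
follows.

\smallskip
Every span contains an inclusion-minimal span, to whose vertices the claim
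applies. Hence every span contains an ear. Now consider only chords $bs$ whose
end $b$ is an ear, and take a span $I$ that is minimal among theirs. It
contains an ear $c$, and by minimality the claim applies to $c$. So $bc$ is a
boundary edge between two ears, and it is ready by (iii), a contradiction.
\end{proof}

\subsection{Algorithm}

The algorithm is as follows.
\begin{enumerate}
\item Delete all isolated vertices.
\item While there is a ready edge, apply its rule and delete any vertices that
become isolated.
\item If vertices remain, reject. Otherwise start from the empty drawing and
undo all steps in reverse order.
\end{enumerate}
Its answer is correct by Lemmas~\ref{lem:safe} and~\ref{lem:ready}. As
in~\cite{EHLNSV}, the drawing is described by the order and the tangencies of
its arcs.

Store the neighbors of each vertex in a doubly linked list, in cyclic order
starting from that vertex, with pointers between the two entries of each edge.
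Bucket sorting builds these lists in linear time. Keep the vertex order in the
structure of Dietz and Sleator~\cite{DS}, which supports insertions, deletions,
and comparisons of positions in a list in constant time each. Conditions
(i)--(iii) depend only on the vertices next to $v$ and $w$ in the cycle and on
the first and last three entries of their lists. So we can maintain the set of
ready edges in constant time per inserted or deleted edge or vertex.

\emph{Erase} takes constant time, and \emph{Merge} takes $O(\deg w)$ time.
\emph{Cut} takes $O(|A||B|)$ time: we find $x$ and $y$ by scanning $O(|A|)$
entries, and for each $a\in A$ we check and delete $|B|$ entries of its list,
working backward from $w$. The lists stay sorted when $v'$ takes the place of
$w$ in the lists of $A$, and $w'$ takes the place of $v$ in those of $B$.

To add up these costs, let $\Phi=3|E|-|V|$ for the current graph $(V,E)$.
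Initially $\Phi\le3m$, and $\Phi\ge0$ whenever no vertex is isolated. An
iteration that uses \emph{Erase} or \emph{Merge} removes $d\ge1$ edges and at
most two vertices, so it lowers $\Phi$ by at least $3d-2\ge d$. A \emph{Cut}
isolates no vertex and has $|A|,|B|\ge2$, so it lowers $\Phi$ by
\[
3\bigl(|A||B|-|A|-|B|\bigr)+2\ \ge\ \tfrac12|A||B|.
\]
Each completed iteration thus takes time proportional to the decrease in
$\Phi$. An iteration that rejects takes time linear in the size of the current
graph, which is $O(\Phi)$. We have proved the second result.

\begin{theorem}
Given a graph with $n$ vertices, $m$ edges, and a cyclic vertex order, we can
construct an outerplanar strict confluent drawing in that order, or report that
none exists, in $O(n+m)$ time, and in particular in $O(n^2)$ time.
\end{theorem}

\section{Conclusions}

Both results come from splicing smooth paths and using their uniqueness. The
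hardness proof needs uniqueness in Lemma~\ref{lem:touch}(a), so it does not
cover drawings that are not strict. The reduction rules need the cyclic order,
so they do not answer the question of~\cite{EHLNSV} whether outerplanar strict
confluent graphs can be recognized in polynomial time when no order is given.

\end{document}
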